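\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\newcommand{\core}{{\rm core}}
\def\ZZ{{\mathbb Z}}
\def\cM{{\mathcal M}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\title[Rich phase transitions via a singular metric]
{Rich phase transitions in step skew-products\\ via a singular metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D\'iaz, Gelfert, and Rams on rich phase transitions for partially hyperbolic skew-products over a horseshoe. The gap in the spectrum of central Lyapunov exponents is read off from a one-step inequality: in a metric on the fiber that is singular at both endpoints, every fiber map expands less than the lateral horseshoe does. The pressure is then the maximum of two functions whose graphs cross exactly once. The coexisting equilibrium states are a Bernoulli measure and a measure of entropy larger than $\log 2$.
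\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a continuous map of a compact metric space and let $\varphi$ be a continuous potential. Each invariant probability measure $\mu$ determines a line
\[
	t\mapsto h_\mu(F)+t\int\varphi\,d\mu ,
\]
and by the variational principle the topological pressure of $t\varphi$ is the upper envelope of these lines (see~\cite{Wal}). A measure whose line touches the envelope at $t$ is an \emph{equilibrium state} of $t\varphi$. A corner of the envelope is a \emph{first order phase transition}. It is called \emph{rich} if two equilibrium states with positive entropy and different averages of $\varphi$ meet there.

A transitive system can have such a corner when it contains an invariant piece that other orbits approach only at a cost. The model case is the post-critical fixed point of a Chebyshev polynomial. For exceptional rational maps, Makarov and Smirnov~\cite{MakSmi} describe the pressure as the larger of two terms, one due to periodic orbits and a ``hidden'' one due to non-atomic measures. For partially hyperbolic horseshoes, a heterodimensional cycle can take over the role of the critical point. This was shown by Leplaideur, Oliveira, and Rios~\cite{LepOliRio} and by D\'iaz and Gelfert~\cite{DiaGel}, in examples where the exposed piece is a fixed point. D\'iaz, Gelfert, and Rams~\cite{DGR} replaced the fixed point by a ``lateral'' horseshoe and obtained a rich transition.

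The main work in~\cite{DGR} is the proof of a gap in the spectrum of central Lyapunov exponents. Orbits are cut at three sequences of entry and exit times, the length of a visit near the lateral horseshoe is bounded in terms of the preceding visit near a contracting saddle, and short and long visits are estimated separately. The same scheme is invoked in~\cite{DGR2} to produce several transitions. Recently, Arbieto, Britto, and Rego~\cite{ArbBriReg} recovered the first order transition from the gap by convex duality.

In this note we prove the gap without decomposing orbits. We write down a metric on the fiber in which each of the three fiber maps has a Lipschitz constant below the weakest central expansion of the lateral horseshoe (Lemma~\ref{l.metric}). The gap then follows from the chain rule, and the transition follows by comparing the slopes of two convex functions. No result of~\cite{DGR} is used, and several of its hypotheses turn out to be unnecessary. We also get a formula for the pressure up to the transition and show that the second equilibrium state has entropy larger than $\log2$.

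Let us indicate where the ideas come from. Changing the geometric potential by a coboundary with logarithmic poles on an exceptional set is a known device in one-dimensional dynamics, see~\cite{MakSmi,Zha}. In the present context, the closest antecedent that we know is in~\cite[Section 3]{LepOliRio}, where an explicit formula for one particular fiber map turns derivatives along blocks $0\ldots01$ into a telescoping product. Our contribution is a truncated weight that works step by step for all the $C^1$ maps of~\cite{DGR}. The second half of the proof is standard convexity, in the spirit of~\cite{MakSmi,LepOliRio,DGR2}.

Two qualifications are needed about the printed form of~\cite[Theorem 1]{DGR}, which places one of its constants in an open interval, $\beta_c^+\in(\lambda_0,\widetilde\beta)$. At the upper end, the proof given there yields only $\beta_c^+\le\widetilde\beta$, and so does ours. We obtain a strict inequality with the explicit gap constant $\beta'$ in place of $\widetilde\beta$. At the lower end, we prove the strict inequality under a bound on one fiber map that is left tacit there. Remark~\ref{r.ends} gives the details. All other assertions are proved as stated.

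Section~\ref{s:2} fixes the class of maps. The metric and the spectral gap are in Section~\ref{s:3}. The phase transition (Theorem~\ref{t.main}) is stated and proved in Section~\ref{s:4}.

\section{The skew-products}\label{s:2}

The local diffeomorphisms of~\cite{DGR} are skew-products of three interval maps over a planar horseshoe conjugate to the shift $\sigma$ on $\Sigma_3=\{0,1,2\}^\ZZ$. Only the dynamics on the maximal invariant set $\Lambda$ matters here, so we code the base and write
\[
	F(\xi,x)\eqdef(\sigma\xi,f_{\xi_0}(x)),\qquad
	\Lambda\eqdef\bigcap_{n\ge0}F^n(\Sigma_3\times[0,1]).
\]
The maps $f_0,f_1,f_2\colon[0,1]\to[0,1]$ are $C^1$ with nonvanishing derivative. The restriction of $F$ to $\Lambda$ is a homeomorphism, and the derivative in the central direction is $\lVert dF|_{E^c}\rVert=\lvert f_{\xi_0}'(x)\rvert$. The projection $\pi\colon\Lambda\to\Sigma_3$ is onto, since each fiber is a nested intersection of compact intervals. We assume the following.

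\smallskip
\begin{itemize}
\item[\textbf{(F0)}] $f_0$ is increasing and its only fixed points are $0$ and $1$. We have $\beta_0\eqdef f_0'(0)>1$, $\lambda_0\eqdef f_0'(1)<1$, and $f_0'\ge\lambda_0$ everywhere.
\item[\textbf{(F1)}] $f_1(x)=\gamma(1-x)$, where $\lambda_0\le\gamma<1$.
\item[\textbf{(F2)}] $f_2$ is increasing, $f_2(0)=0$, and $\beta_2\eqdef f_2'(0)>1$.
\end{itemize}
\smallskip

The \emph{lateral horseshoe} is the compact invariant set $\Lambda_{02}\eqdef\{0,2\}^\ZZ\times\{0\}$. Its central rates of expansion lie between
\[
	\beta^-_{02}\eqdef\min\{\beta_0,\beta_2\}
	\quad\text{ and }\quad
	\beta^+_{02}\eqdef\max\{\beta_0,\beta_2\}.
\]
The last hypothesis compares the derivatives near the endpoints of $[0,1]$ with those elsewhere.

\smallskip
\begin{itemize}
\item[\textbf{(F012)}] $f_0',f_2'\le\beta^+_{02}$ everywhere. For some $\delta\in(0,1)$ and $H\eqdef[0,\delta]$, the interval $H'\eqdef f_1^{-1}(H)$ meets neither $f_1([0,1])$ nor $f_2([0,1])$. The numbers
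\[
	\beta_H\eqdef\min_{x\in H,\ i=0,2}f_i'(x),\quad
	\beta'\eqdef\sup_{x\notin H,\ i=0,2}f_i'(x),\quad
	\lambda'\eqdef\max_{x\in H'}f_0'(x)
\]
satisfy $\beta_H>1$, $\beta'<\beta^-_{02}$, $\lambda'<1$, and
\begin{equation}\label{e.hyp}
	\lvert\log\lambda_0\rvert\,\frac{\log\beta^+_{02}}{\log\beta_H}
	-\lvert\log\lambda'\rvert+\frac23\log\beta^+_{02}<\frac34\log\beta'.
\end{equation}
\end{itemize}

\begin{rema}
These conditions are a subset of the equally named ones in~\cite{DGR}. (The inequality $\beta_H>1$ is implicit there: $\log\beta_H$ serves as a positive rate of escape from $H$.) We have omitted two disjointness conditions and the two inequalities involving the constant $L$. We have also omitted condition (F01), whose purpose is to make $\Lambda$ transitive. Transitivity is a separate statement, \cite[Proposition 3.3]{DGR}, and is not needed below.
\end{rema}

Inequality~\eqref{e.hyp} is used only through the next lemma.

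\begin{lemm}\label{l.alpha}
There is $\alpha>0$ such that $\beta^+_{02}=\beta'\beta_H^{\,\alpha}$ and $(\beta_H/\lambda_0)^\alpha\le\beta'$.
\end{lemm}

\begin{proof}
The first identity defines $\alpha>0$. We have $\beta_H\le f_0'(\delta)\le\beta'$ and $\lambda_0\le\lambda'<1$. Hence the first two terms of~\eqref{e.hyp} add up to at least
\[
	\lvert\log\lambda_0\rvert\,\frac{\log\beta^+_{02}-\log\beta_H}{\log\beta_H}
	\ge\alpha\,\lvert\log\lambda_0\rvert .
\]
The third term equals $\frac23\alpha\log\beta_H+\frac23\log\beta'$. So~\eqref{e.hyp} gives $\frac23\alpha\log(\beta_H/\lambda_0)<\frac1{12}\log\beta'$, which is more than we need.
\end{proof}

\section{A singular metric for the fiber maps. Spectral gap}\label{s:3}

Consider the weight
\[
	\rho(x)\eqdef\min\Big\{\frac{x}{\beta_H},\ \frac{f_1(x)}{\lambda_0},\ \delta\Big\},
\]
which vanishes exactly at $0$ and $1$. The following lemma implies that all three fiber maps are $\beta'$-Lipschitz in the metric $\rho(x)^{-\alpha}\lvert dx\rvert$ on $(0,1)$. The reason is that expansion stronger than $\beta'$ occurs only in $H$, where it is offset by the growth of $\rho$, while $\rho$ can decrease only at steps that do not expand.

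\begin{lemm}\label{l.metric}
For every $x\in[0,1]$ and $i\in\{0,1,2\}$ we have
\[
	\max\{1,\lvert f_i'(x)\rvert\}\,\rho(x)^\alpha\le\beta'\,\rho(f_i(x))^\alpha .
\]
\end{lemm}

\begin{proof}
Let $y=f_i(x)$. The maps $f_0$ and $f_2$ are increasing, fix $0$, and have slope at least $\beta_H$ on $H$. Thus
\begin{equation}\label{e.left}
	y\ge\beta_H\min\{x,\delta\}\quad\text{ if }i\ne1 .
\end{equation}
Further, $1-f_0(x)\ge\lambda_0(1-x)$, and the images of $f_1$ and $f_2$ miss $H'$. Thus
\begin{equation}\label{e.right}
	f_1(y)\ge\lambda_0f_1(x)\quad\text{ if }i=0,\qquad\quad
	f_1(y)>\delta\quad\text{ if }i\ne0 .
\end{equation}

Suppose first that $\lvert f_i'(x)\rvert\le1$. We have $y\ge\lambda_0\,\rho(x)$, by the definition of $\rho$ if $i=1$ and by~\eqref{e.left} otherwise. By~\eqref{e.right}, also $f_1(y)\ge\lambda_0^2\,\rho(x)$. Hence each of the three terms defining $\rho(y)$ is at least $(\lambda_0/\beta_H)\,\rho(x)$, and Lemma~\ref{l.alpha} gives $\rho(x)^\alpha\le\beta'\rho(y)^\alpha$.

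Suppose now that $\lvert f_i'(x)\rvert>1$. Then either $i=2$, or $i=0$ and $x\notin H'$, that is, $f_1(x)>\delta$. In both cases~\eqref{e.right} gives $f_1(y)\ge\lambda_0\delta$, so that $\rho(y)\ge\min\{x,\delta\}$ by~\eqref{e.left}. If $x\in H$, then
\[
	\rho(y)\ge\beta_H\,\rho(x)\quad\text{ and }\quad
	f_i'(x)\le\beta^+_{02}=\beta'\beta_H^{\,\alpha}.
\]
If $x\notin H$, then $\rho(y)\ge\rho(x)$ and $f_i'(x)\le\beta'$. The assertion follows in either case.
\end{proof}

For $(\xi,x)\in\Lambda$ write $f_\xi^n\eqdef f_{\xi_{n-1}}\circ\cdots\circ f_{\xi_0}$. We call $(\xi,x)$ \emph{exceptional} if $f^n_\xi(x)=0$ for all large $n$. In that case $\xi_n\ne1$ for all large $n$, so the forward orbit converges to $\Lambda_{02}$. As in~\cite{DGR}, define $\widetilde\beta$ by
\[
	\log\widetilde\beta\eqdef\sup\Big\{\limsup_{n\to\infty}\frac1n\log\,\lvert(f_\xi^n)'(x)\rvert
	\colon(\xi,x)\text{ is not exceptional}\Big\}.
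\]

\begin{prop}[Spectral gap]\label{p.gap}
If $(\xi,x)$ is not exceptional, then there is $C>0$ such that for all $n\ge1$
\[
	\lvert(f_\xi^n)'(x)\rvert\le C\,(\beta')^n\,\gamma^{N_n},
\]
where $N_n$ counts the symbols $1$ among $\xi_0,\ldots,\xi_{n-1}$. In particular, $\widetilde\beta\le\beta'<\beta^-_{02}$.
\end{prop}

\begin{proof}
Applying Lemma~\ref{l.metric} $n$ times and using $\lvert f_1'\rvert=\gamma<1$, we get
\[
	\lvert(f_\xi^n)'(x)\rvert\,\rho(x)^\alpha
	\le(\beta')^n\gamma^{N_n}\rho(f^n_\xi(x))^\alpha
	\le(\beta')^n\gamma^{N_n}\delta^\alpha .
\]
This proves the claim if $x\in(0,1)$. It also does so if some $f_\xi^m(x)$ lies in $(0,1)$, since the first $m$ steps affect only $C$. Otherwise the orbit of $x$ stays in $\{0,1\}$. As no $f_i$ sends $0$ to $1$ and the point is not exceptional, this orbit is constantly equal to $1$. Then $\xi_n=0$ for all $n\ge0$ and the derivative is $\lambda_0^n$.
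\end{proof}

Let $\cM$ be the space of $F$-invariant Borel probability measures on $\Lambda$. The \emph{central exponent} of $\mu\in\cM$ is
\[
	\chi(\mu)\eqdef\int\log\,\lvert f'_{\xi_0}(x)\rvert\,d\mu(\xi,x).
\]

\begin{coro}\label{c.gap}
If $\mu\in\cM$ and $\mu(\Lambda_{02})=0$, then
\[
	\chi(\mu)\le\log\widetilde\beta
	\quad\text{ and }\quad
	\chi(\mu)\le\log\beta'+\mu(\{\xi_0=1\})\log\gamma .
\]
\end{coro}

\begin{proof}
A recurrent exceptional point belongs to $\Lambda_{02}$. So, by Poincar\'e recurrence, $\mu$-almost no point is exceptional. Now apply Birkhoff's theorem, together with the definition of $\widetilde\beta$ and Proposition~\ref{p.gap}.
\end{proof}

\section{Thermodynamical formalism}\label{s:4}

We first reduce entropy to the base and split the pressure into two parts. We then show that these parts cross.

\subsection{Entropy and pressure}

We use the following textbook facts~\cite[Chapters 8 and 9]{Wal}. Entropy is an affine function of the measure and is the integral of the entropies of the ergodic components. For a full shift it is upper semi-continuous. For the full shift on $k$ symbols and the potential $\xi\mapsto\log a_{\xi_0}$, the pressure is $\log\sum_ia_i$, and the Bernoulli measure with weights proportional to the $a_i$ is an equilibrium state.

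We also use the formula of Ledrappier and Walters~\cite{LedWal}. Let $T$ and $S$ be continuous maps of compact metric spaces and let $\pi$ be a continuous surjection with $\pi\circ T=S\circ\pi$. Then every $S$-invariant probability measure $m$ has $T$-invariant lifts, and
\[
	\sup_{\pi_*\mu=m}h_\mu(T)=h_m(S)+\int h(T,\pi^{-1}(y))\,dm(y),
\]
where $h(T,K)$ is the growth rate of $(n,\varepsilon)$-separated subsets of $K$, in the limit $\varepsilon\to0$.

\begin{lemm}\label{l.entropy}
Every $\mu\in\cM$ satisfies $h_\mu(F)=h_{\pi_*\mu}(\sigma)$. In particular, $\mu\mapsto h_\mu(F)$ is upper semi-continuous and at most $\log3$.
\end{lemm}

\begin{proof}
Order the points of an $(n,\varepsilon)$-separated subset of a fiber. As the fiber maps are monotone, at each time at most $1/\varepsilon$ pairs of neighbors are $\varepsilon$ apart. So the set has at most $1+n/\varepsilon$ points, and fibers have zero entropy. The formula above gives $h_\mu(F)\le h_{\pi_*\mu}(\sigma)$. The reverse inequality holds for any factor.
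\end{proof}

The pressure of the potential $\varphi_t\eqdef-t\log\,\lVert dF|_{E^c}\rVert$ on $\Lambda$ is
\[
	P(t)=\max_{\mu\in\cM}\big(h_\mu(F)-t\chi(\mu)\big),
\]
the maximum being attained by Lemma~\ref{l.entropy}. Let $P_{02}(t)$ and $P_\core(t)$ be the suprema of the same expression over the measures with $\mu(\Lambda_{02})=1$ and with $\mu(\Lambda_{02})=0$, respectively. Every $\mu\in\cM$ is a convex combination of measures of these two kinds, so
\begin{equation}\label{e.max}
	P=\max\{P_{02},P_\core\}.
\end{equation}
On $\Lambda_{02}$ the potential depends only on $\xi_0$. Therefore
\begin{equation}\label{e.lateral}
	P_{02}(t)=\log\big(\beta_0^{-t}+\beta_2^{-t}\big),\qquad
	-P_{02}'(t)=\chi(\nu_t)\in[\log\beta^-_{02},\log\beta^+_{02}],
\end{equation}
where $\nu_t$ is the Bernoulli measure on $\Lambda_{02}$ with weights proportional to $\beta_0^{-t}$ and $\beta_2^{-t}$. This measure attains $P_{02}(t)$.

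Finally, fix a lift $\nu\in\cM$ of the $(\frac13,\frac13,\frac13)$-Bernoulli measure. It has entropy $\log3$ and $\nu(\Lambda_{02})=0$. Hence $P_\core$ is a finite convex function with $P_\core(0)=\log3$.

\subsection{Co-existence of equilibrium states}

Denote by $D^-P$ and $D^+P$ the left and right derivatives of $P$, and let $\lambda_2\eqdef\min f_2'$.

\begin{theo}[Rich phase transition]\label{t.main}
Assume {\rm(F0), (F1), (F2)}, and {\rm(F012)}. There are a parameter $t_c<0$ and numbers $\beta_c^-\in[\beta^-_{02},\beta^+_{02}]$ and $\beta_c^+\le\widetilde\beta<\beta_c^-$ with the following properties.
\begin{enumerate}
\item $P(t)=\log(\beta_0^{-t}+\beta_2^{-t})$ for $t\le t_c$. In particular, $P$ is real analytic on $(-\infty,t_c)$.
\item $D^-P(t_c)=-\log\beta_c^-$ and $D^+P(t_c)=-\log\beta_c^+$. In particular, $P$ is not differentiable at $t_c$.
\item The potential $\varphi_{t_c}$ has ergodic equilibrium states $\mu^-$ and $\mu^+$ with
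\[
	\chi(\mu^\pm)=\log\beta_c^\pm
	\quad\text{ and }\quad
	0<h_{\mu^-}(F)\le\log2<h_{\mu^+}(F).
\]
\item $(\lambda_0\gamma\lambda_2)^{1/3}<\beta_c^+<\beta'$. In particular, $\beta_c^+\in(\lambda_0,\beta')$ if $f_2'\ge\lambda_0$.
\end{enumerate}
\end{theo}

\begin{proof}
\emph{The corner.} By Corollary~\ref{c.gap}, $P_\core$ is a supremum of lines of slope at least $-\log\widetilde\beta$. By~\eqref{e.lateral}, the slope of $P_{02}$ is at most $-\log\beta^-_{02}$. So the continuous function $P_\core-P_{02}$ increases at a rate of at least $\log(\beta^-_{02}/\widetilde\beta)>0$. Its value at $0$ is $\log(3/2)>0$. Hence it has exactly one zero $t_c$, and $t_c<0$. By~\eqref{e.max},
\[
	P=P_{02}\ \text{ on }(-\infty,t_c],\qquad
	P=P_\core\ \text{ on }[t_c,\infty).
\]
Put $\beta_c^\pm\eqdef\exp(-D^\pm P(t_c))$. The bounds on the slopes give $\beta_c^-\in[\beta^-_{02},\beta^+_{02}]$ and $\beta_c^+\le\widetilde\beta$. This proves (1) and (2).

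\smallskip
\emph{The two states.} Let $\mu^-\eqdef\nu_{t_c}$. By~\eqref{e.lateral} it is an equilibrium state with exponent $\log\beta_c^-$. Being Bernoulli with two positive weights, it is ergodic and has entropy in $(0,\log2]$.

For an equilibrium state $\mu$ of $\varphi_t$, the line $s\mapsto h_\mu(F)-s\chi(\mu)$ supports the convex function $P$ at $t$. Hence $\chi(\mu)\ge\log\beta_c^+$ if $t=t_c$, and $\chi(\mu)\le\log\beta_c^+$ if $t>t_c$. Take an accumulation point of equilibrium states of $\varphi_t$ as $t\searrow t_c$. Its exponent is at most $\log\beta_c^+$, and by upper semi-continuity it is an equilibrium state of $\varphi_{t_c}$. Almost all of its ergodic components are then equilibrium states as well, so their exponents are at least $\log\beta_c^+$, and hence almost all are equal to it. Let $\mu^+$ be one of these components. Then
\[
	h_{\mu^+}(F)=P_{02}(t_c)-\lvert t_c\rvert\log\beta_c^+
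	\ge\log2+\lvert t_c\rvert\log\frac{\beta^-_{02}}{\beta_c^+}>\log2 .
\]
This proves (3).

\smallskip
\emph{The position of $\beta_c^+$.} Since $h_{\mu^+}(F)>\log2$, Lemma~\ref{l.entropy} shows that $\mu^+(\{\xi_0=1\})>0$. By ergodicity $\mu^+(\Lambda_{02})=0$, and Corollary~\ref{c.gap} gives $\beta_c^+<\beta'$. For the lower bound, compare $\mu^+$ with $\nu$:
\[
	\log3+\lvert t_c\rvert\,\chi(\nu)\le P(t_c)\le\log3+\lvert t_c\rvert\,\chi(\mu^+).
\]
Each symbol has $\nu$-probability $1/3$, so $\chi(\mu^+)\ge\chi(\nu)\ge\frac13\log(\lambda_0\gamma\lambda_2)$. The last inequality is strict. Indeed, $f_1^2([0,1])$ is a compact subset of $(0,1)$, so $f_1\circ f_0^k\circ f_1^2$ maps $[0,1]$ into $H$ for large $k$. Thus, with positive $\nu$-probability, $f_0$ is applied at a point of $H$, where $f_0'>1>\lambda_0$. As $\gamma\ge\lambda_0$, this proves (4).
\end{proof}

\begin{rema}\label{r.ends}
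We compare these bounds with the interval $(\lambda_0,\widetilde\beta)$ printed in~\cite[Theorem 1]{DGR}. Neither strict inequality is argued there.

For the lower end, \cite[Corollary 5.1]{DGR} takes $\log\lambda_0$ to be the least central exponent. This presupposes a lower bound on $f_2'$, for instance at the attracting fixed point of $f_2$, and no such bound is listed among the hypotheses. Item (4) gives $\beta_c^+>\lambda_0$ under the natural one, $f_2'\ge\lambda_0$. Nothing else in Theorem~\ref{t.main} depends on it.

For the upper end, the conclusion reached in~\cite{DGR}, just after Proposition 5.5, is $\beta_c^+\le\widetilde\beta$. We have proved this together with $\beta_c^+<\beta'$, but we have not excluded the equality $\beta_c^+=\widetilde\beta$. It would mean that $\mu^+$, a measure of entropy larger than $\log2$, maximizes the central exponent off $\Lambda_{02}$, so that $P_\core$ is affine on $(-\infty,t_c]$. Pressure functions of merely continuous potentials can be affine on a half-line~\cite{Hof}, and the fiber maps are only assumed to be $C^1$. The existence and the richness of the transition do not depend on this point.
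\end{rema}

\end{document}
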